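# A short proof of the Littlewood inequality for non-harmonic Fourier series

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Jaming, Kellay and Saba on $L^1$ norms of exponential sums with real frequencies. All three parts follow, with better constants, from one inequality that holds on every interval of length $T>1$. Beyond elementary inequalities, the proof uses only the existence of an outer function with prescribed modulus.

## 1. Introduction

Throughout, $\lambda_1<\dots<\lambda_N$ are real, $a_1,\dots,a_N$ are complex, and
$$
e_k(t)=e^{2\pi i\lambda_kt},\qquad f=\sum_{k=1}^Na_ke_k,\qquad 
\|f\|_{\mathcal B}=\lim_{T\to\infty}\frac1T\int_{-T/2}^{T/2}|f(t)|\,dt .
$$
The limit exists because $|f|$ is almost periodic. Our aim is the main theorem of [JKS].

**Theorem A** (Jaming–Kellay–Saba).

(i) $\displaystyle \|f\|_{\mathcal B}\ge\frac1{26}\sum_{k=1}^N\frac{|a_k|}{k+1}$.

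(ii) *If $|a_k|\ge1$ for all $k$, then* $\displaystyle\|f\|_{\mathcal B}\ge\frac4{\pi^3}\log N$.

(iii) *If $\lambda_{k+1}-\lambda_k\ge1$ for all $k$ and $T\ge72$, then*
$$\frac1T\int_{-T/2}^{T/2}|f(t)|\,dt\ge\frac1{122}\sum_{k=1}^N\frac{|a_k|}{k+1}.$$

### Previous work

For integer frequencies, Littlewood's conjectured lower bound $c\log N$ was proved by Konyagin [Ko] and by McGehee, Pigno and Smith [MPS]. The latter obtained the weighted bound $\frac1{30}\sum|a_k|/k$. The constant $4/\pi^3$ is due to Stegeman [St] and Yabuta [Ya].

Hudson and Leckband [HL] transferred the weighted bound to $\|f\|_{\mathcal B}$. Nazarov [Na] proved it for $1$-separated real frequencies on every interval of length $T>1$, with an unspecified constant. Theorem A makes this explicit for large $T$. Jaming and Saba [JS] obtained a constant of order $(T-1)^{15/2}$ for $T$ near $1$. All these weighted bounds rest on the construction of [MPS], which splits the frequencies into geometrically growing blocks and builds a bounded test function by recursion over the blocks.

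For integer frequencies and all $a_k=1$, Bloom and Green [BG] raised the asymptotic constant to $0.1709\ldots$, and a recent preprint of Alsalem [Al] obtains the sharp value $4/\pi^2$.

That preprint also contains the simplest proof of Littlewood's conjecture that I know of [Al, Propositions 2.3(a), 2.7 and 2.8]. It multiplies $f$ by the outer function of modulus $(1+|f|^2/s^2)^{-1/2}$, deduces a lower bound for $\int\log(1+|f|^2/s^2)$, and integrates in $s$. (Alsalem refers to Klemeš [Kl] for similar integrals.) We use the same outer function and the same integration. Proposition 2.8 of [Al] concerns periodic functions with integer or nearly integer coefficients, and for $a_k=1$ it gives $\frac1{64\pi}\log\frac N{64}$. It does not give the weighted inequality, the constant in (ii), or a bound for real frequencies on a finite interval.

### What is new

**Theorem 1.** *Let $T>1$ and suppose that $\lambda_{k+1}-\lambda_k\ge1$ for all $k$. Put*
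$$
W=\frac T{T-1},\qquad \alpha=\sup_{x\ge T-1}\frac{|\sin\pi x|}{\pi x}<1,\qquad \beta=\frac{\sqrt T}{2(T-1)} .
$$
*Then*
$$
\sum_{k=1}^N\frac{|a_k|}k\le \frac{C(T)}T\int_{-T/2}^{T/2}|f(t)|\,dt,
\qquad\text{where}\quad 
C(T)=2W\left(\frac{\sqrt{\pi(1+\alpha)}+\sqrt\beta}{1-\alpha}\right)^{2}.
$$

As we check in Section 4, this gives Theorem A with $|a_k|/k$ in place of $|a_k|/(k+1)$, with the constant $1/(2\pi)$ in (i) and (ii), and with $1/9$ in (iii). It also contains Nazarov's theorem.

The main contribution is the proof. Its new step is to cut $f$, at height $s$, at the first index $k$ for which $|a_1|+\dots+|a_k|\ge s$. Each such height contributes an amount of order $1/k$, and these heights fill an interval of length $|a_k|$. Integrating in $s$ therefore produces $\sum|a_k|/k$ directly, for arbitrary coefficients.

The argument uses so little orthogonality that one fixed weight carries it over to real frequencies on a finite interval. The blocks, the recursive test function, Hilbert's inequality and the numerical optimisation of [JKS] are all unnecessary. No result from the papers above is used.

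## 2. Damping the tail

Fix $T>0$. Let $I=[-T/2,T/2]$ and $\|g\|_r=(\frac1T\int_I|g|^r)^{1/r}$. Call $\phi\in L^2(I)$ *analytic* if its Fourier series on $I$ has the form $\sum_{n\ge0}c_ne^{2\pi int/T}$. We use one textbook fact [Ru, Theorem 17.16].

> **Outer functions.** For every bounded measurable $h:I\to\mathbb R$ there is an analytic $\phi$ with $|\phi|=e^h$ a.e. and $\frac1T\int_I\phi=\exp\big(\frac1T\int_Ih\big)$.

Explicitly, if $h_n$ are the Fourier coefficients of $h$ on $I$, then $\phi(t)$ is the boundary value at $z=e^{2\pi it/T}$ of the bounded holomorphic function $\exp(h_0+2\sum_{n\ge1}h_nz^n)$ on the unit disc.

Put $B_0=0$ and, for $1\le k\le N$ and $s>0$,
$$
p_k=\sum_{j\le k}a_je_j,\qquad B_k=\sum_{j\le k}|a_j|,\qquad 
L(s)=\frac1T\int_I\log\Big(1+\frac{|f(t)|^2}{s^2}\Big)\,dt .
$$
For $x\ge0$, integration by parts gives $\int_0^\infty\log(1+x^2/s^2)\,ds=\int_0^\infty\frac{2x^2}{s^2+x^2}\,ds=\pi x$. Hence
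$$
\int_0^\infty L(s)\,ds=\pi\|f\|_1. \tag{1}
$$

**Lemma 2.** *If $0<s\le B_k$, there is an analytic $\phi$ with $|\phi|\le1$ such that $g=p_k+\phi\,(f-p_k)$ satisfies*
$$
\|g\|_2^2\le2B_k^2\,L(s).
$$

*Proof.* Let $\phi$ be the outer function with $|\phi|^2=(1+|f|^2/s^2)^{-1}$. Its mean is $e^{-L(s)/2}$, and $|\phi f|^2=s^2(1-|\phi|^2)$. Write $g=\phi f+(1-\phi)p_k$. Since $s\le B_k$ and $|p_k|\le B_k$,
$$
|g|^2\le2B_k^2\big(1-|\phi|^2+|1-\phi|^2\big)=4B_k^2\,(1-\operatorname{Re}\phi).
$$
Taking means gives $\|g\|_2^2\le4B_k^2(1-e^{-L(s)/2})\le2B_k^2L(s)$. ∎

**The case of integer frequencies.** This case is not needed later, but it shows the whole idea. Take $T=1$ and $B_{k-1}<s\le B_k$. All frequencies of $\phi(f-p_k)$ exceed $\lambda_k$, so this function is orthogonal to $p_k$. Therefore
$$
\frac{B_k^2}k\le\sum_{j\le k}|a_j|^2\le\|g\|_2^2\le2B_k^2L(s),
$$
that is, $1/k\le2L(s)$. Integrate over $(B_{k-1},B_k]$, sum over $k$, and use (1). The result is the McGehee–Pigno–Smith inequality in the form
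$$
\sum_{k=1}^N\frac{|a_k|}k\le2\pi\|f\|_1 .
$$

## 3. Proof of Theorem 1

We repeat this argument with a weight for which the orthogonality relations hold approximately.

### Step 1. The weight

Let $w$ be the convolution of the probability densities
$$
\tfrac\pi2\cos(\pi t)\,\mathbf 1_{\{|t|\le1/2\}}\qquad\text{and}\qquad\tfrac1{T-1}\,\mathbf 1_{\{|t|\le(T-1)/2\}} .
$$
The cosine, and its use in (2) and (3) below, go back to Ingham [In]. Smoothed weights are also used in [Na] and [JKS].

The function $w$ is an even probability density supported in $I$. It satisfies $w\le 1/(T-1)=W/T$, and
$$
\widehat w(x)=\int w(t)e^{-2\pi ixt}\,dt=\frac{\cos\pi x}{1-4x^2}\cdot\frac{\sin\pi(T-1)x}{\pi(T-1)x}.
$$
Thus, for $|x|\ge1$,
$$
|\widehat w(x)|\le\frac{\alpha}{4x^2-1}\qquad\text{and}\qquad|\widehat w(x)|\le\frac1{3\pi(T-1)|x|^3}.
$$

Write $\langle u,v\rangle=\int u\bar v\,w$, so that $\langle u,u\rangle\le W\|u\|_2^2$ and $\langle e_l,e_j\rangle=\widehat w(\lambda_l-\lambda_j)$. Since $|\lambda_l-\lambda_j|\ge|l-j|$, the first bound on $\widehat w$ gives, for every $j$,
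$$
\langle e_j,e_j\rangle=1,\qquad\sum_{l\ne j}|\langle e_l,e_j\rangle|\le\sum_{d\ge1}\frac{2\alpha}{4d^2-1}=\alpha. \tag{2}
$$
Let $M=\max_l|a_l|$ and choose $j$ with $|a_j|=M$. By (2),
$$
(1-\alpha)M\le|\langle f,e_j\rangle|\le W\|f\|_1. \tag{3}
$$

Now let $\phi=\sum_{n\ge0}c_ne^{2\pi int/T}$ be analytic with $|\phi|\le1$, so that $\sum|c_n|^2\le1$. If $l-j=d\ge1$, the second bound on $\widehat w$ and the Cauchy–Schwarz inequality give
$$
|\langle\phi e_l,e_j\rangle|=\Big|\sum_{n\ge0}c_n\,\widehat w\Big(\lambda_l-\lambda_j+\frac nT\Big)\Big|
\le\frac{\big(\sum_{n\ge0}(d+n/T)^{-6}\big)^{1/2}}{3\pi(T-1)}\le\frac\beta3\,d^{-5/2}.
$$
Here we used $\sum_{n\ge0}(d+n/T)^{-6}\le d^{-6}+\frac T5d^{-5}\le2Td^{-5}$ and $\sqrt2/\pi<1/2$. For each $k$, at most $d$ pairs $j\le k<l$ have $l-j=d$. Since $\sum_{d\ge1}d^{-3/2}\le3$, we get
$$
\sum_{j\le k<l}|\langle\phi e_l,e_j\rangle|\le\beta. \tag{4}
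$$

### Step 2. One height

Let $B_{k-1}<s\le B_k$, and take $\phi$ and $g$ from Lemma 2. Write $a_j=|a_j|u_j$ with $|u_j|=1$, and put $q=\sum_{j\le k}u_je_j$. Expanding the inner products and using (2) and (4), we find
$$
|\langle p_k,q\rangle|\ge(1-\alpha)B_k,\qquad\langle q,q\rangle\le(1+\alpha)k,\qquad|\langle\phi(f-p_k),q\rangle|\le\beta M .
$$
Since $p_k=g-\phi(f-p_k)$, the Cauchy–Schwarz inequality and Lemma 2 give
$$
(1-\alpha)B_k\le|\langle g,q\rangle|+\beta M\le B_k\sqrt{2W(1+\alpha)\,k\,L(s)}+\beta M .
$$
Divide by $(1-\alpha)B_k\sqrt k$, use $B_k\sqrt k\ge s$ in the last term, and set $m=\beta M/(1-\alpha)$. This yields
$$
\frac1{\sqrt k}\le\frac{\sqrt{2W(1+\alpha)L(s)}}{1-\alpha}+\min\Big(1,\frac ms\Big)\qquad(B_{k-1}<s\le B_k). \tag{5}
$$
We may insert the minimum because the left side is at most $1$.

### Step 3. Integration over the heights

The left side of (5) is a step function of $s\in(0,B_N]$, and the integral of its square is $\sum_k|a_k|/k$. Also, by (3),
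$$
\int_0^\infty\min\Big(1,\frac ms\Big)^2ds=2m\le\frac{2W\beta\|f\|_1}{(1-\alpha)^2}.
$$
Apply the triangle inequality in $L^2(0,B_N)$ to (5) and use (1):
$$
\Big(\sum_{k=1}^N\frac{|a_k|}k\Big)^{1/2}\le\frac{\sqrt{2W\|f\|_1}}{1-\alpha}\Big(\sqrt{\pi(1+\alpha)}+\sqrt\beta\Big).
$$
This is Theorem 1. ∎

## 4. Proof of Theorem A

The quantities $W$, $\alpha$, $\beta$ are non-increasing in $T$, and $\alpha\le\frac1{\pi(T-1)}$.

**Parts (i) and (ii).** Multiplying all frequencies by the same positive number does not change $\|f\|_{\mathcal B}$, so we may assume $\lambda_{k+1}-\lambda_k\ge1$. As $T\to\infty$ we have $W\to1$ and $\alpha,\beta\to0$, so $C(T)\to2\pi$. Theorem 1 gives
$$
\|f\|_{\mathcal B}\ge\frac1{2\pi}\sum_{k=1}^N\frac{|a_k|}k. \tag{6}
$$
This implies (i), since $2\pi<26$. It implies (ii), since $\sum_{k\le N}1/k\ge\log N$ and $\frac1{2\pi}>\frac4{\pi^3}$ (that is, $\pi^2>8$).

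**Part (iii).** For $T\ge72$ we have $W<1.02$, $\alpha<0.01$ and $\beta<1/16$. Hence
$$
C(T)<2.04\Big(\frac{1.79+0.25}{0.99}\Big)^2<9<122 ,
$$
and (iii) follows from Theorem 1. ∎

## 5. Remarks

1. Part (iii) already holds for $T\ge2$, because then $C(T)\le4\big(\frac{2.04+0.85}{0.68}\big)^2<73$.

2. For $1<T\le3/2$ we have $\alpha=\frac{\sin\pi(T-1)}{\pi(T-1)}$. So as $T\to1$, the constant $1/C(T)$ has order $(T-1)^6$, compared with $(T-1)^{15/2}$ in [JS]. The argument says nothing about $T=1$.

3. The constant in (6) is within a factor $2$ of the best possible. Indeed, for $\lambda_k=k$ the inequality is Hardy's classical one, whose sharp constant is $1/\pi$.
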